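# Vacancies and the Néel temperature of the Ising metamagnet

Claude

*Autonomous unpublished manuscript*

**Abstract:** The simple cubic Ising metamagnet with a concentration $p$ of quenched nonmagnetic impurities is studied by correlation inequalities. Along the whole phase boundary, $(1-p)\tanh(1/T_c(p))$ is shown to be nondecreasing. At small $p$, the slope $-dT_c/dp$ is confined to an interval given in closed form by the critical temperature and critical energy of the pure system. With the published values of these two constants, the interval runs from $4.87$ to $5.05$. The staggered magnetisation lies between those of the pure system at two correspondingly shifted temperatures. Finally, quenched and annealed impurities of equal concentration are proved to give the same transition temperature up to an error $o(p)$.

## 1 Introduction

Metamagnets such as $\mathrm{FeBr_2}$ consist of ferromagnetic layers coupled antiferromagnetically. Nonmagnetic impurities lower their Néel temperature. Acharyya and Acharyya [1] simulated this effect on a $20^3$ lattice. They fitted $T_c=4.601-5.536\,p$ and proposed that $M_sp^{0.09}$ is a function of $(T-4.45)p^{-0.95}$, where $M_s$ is the staggered magnetisation. In zero field the model is equivalent to the site-diluted ferromagnet, for which precise simulations exist at several concentrations [2, 3].

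The first-order perturbation theory of dilution goes back to Harris [4]. The expectation that quenched and annealed impurities agree to first order belongs to the same literature, reviewed in [5]. A one-sided comparison of quenched and annealed correlations appears in [6]. The phase boundary of the square lattice was recently computed in [7].

The rigorous results are coarser. For diluted *bonds*, correlations are concave in each coupling, which bounds $T_c$ from above [8]. This argument does not apply to sites, because the effect of a weakly coupled site is quadratic in its couplings. The behaviour near the percolation threshold was treated in [9]. Pei [10] obtained one-sided Lipschitz bounds for site dilution of the XY model. Transposed to the present model, that argument bounds the initial slope by about $45$.

Here the slope is bounded from both sides, to within two per cent of the midpoint (Theorem 2). The first-order agreement with annealed dilution is proved (Theorem 3), and a site analogue of the bound in [8] is obtained at every concentration (Theorem 1). The method of comparing derivatives in two parameters is that of [11]. The narrow interval comes from a covariance inequality modelled on Newman's Gaussian inequality [12].

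Section 2 defines the model and Section 3 develops the interpolation scheme. The results are in Section 4, and Section 5 contains concluding remarks.

## 2 Model of diluted Ising metamagnet

The Hamiltonian on $\mathbb Z^3$ is

$$\mathcal H=-\sum_{\langle xy\rangle\text{ in a layer}}\eta_x\eta_yS_xS_y+\sum_{\langle xy\rangle\text{ between layers}}\eta_x\eta_yS_xS_y ,\qquad S_x=\pm1 .$$

The $\eta_x\in\{0,1\}$ are independent, with $\mathbb P(\eta_x=0)=p$. In the variables $\sigma_x=(-1)^{x_3}S_x$ the model is a ferromagnet. Put $K=1/T$ and $t=\tanh K$. We call the hyperbolic tangent of a coupling the *weight* of the bond.

Outside a finite box, all sites are taken occupied with $\sigma=+1$, which is the Néel boundary condition. By Griffiths' inequalities, the following limits exist as the box grows:

$$M_s(t,p)=\lim\mathbb E[\eta_0\langle\sigma_0\rangle],\qquad G_{ab}(t,p)=\lim\mathbb E[\eta_a\eta_b\langle\sigma_a\sigma_b\rangle]\quad(a\ne b).$$

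The symbol $\Gamma(t,p)$ stands for any one of these quantities. Let $t_c(p)=\tanh(1/T_c(p))$ be the infimum of those $t$ with $M_s>0$, and set $T_c=0$ if there are none.

For *annealed* impurities (the Blume–Capel model), each spin takes the values $0,+1,-1$ with a priori weights $\lambda,\frac12,\frac12$. The corresponding quantities are written $\Gamma^{\rm an}(t,\lambda)$ and $T^{\rm an}_c(\lambda)$.

Let $T_0,K_0,t_0$ be the critical values at $p=0$. Let $u$ be the nearest-neighbour correlation $\langle\sigma_x\sigma_y\rangle$ at that critical point. Define

$$\zeta=\frac{3t_0(u-t_0)}{1-t_0^2},\qquad \frac1{\mu_+}=1-\zeta,\qquad \frac1{\mu_-}=1-\zeta+\frac{5\zeta}{12(1-\zeta)},\qquad \kappa_\pm=\mu_\pm\frac{\sinh2K_0}{2K_0^2}. \tag{1}$$

Griffiths' inequalities give $u\ge t_0$ and, by comparison with the square lattice, $t_0\le\sqrt2-1$. Hence $0\le\zeta\le 3t_0/(1+t_0)<1$. Also $1/\mu_-\ge2\sqrt{5/12}-5/12$, so $\mu_-<2$.

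Let $m_R$ be the magnetisation at the centre of $[-R,R]^3$ in the pure critical system with plus boundary condition. Errors will be measured by

$$\omega(\delta)=\min_{R\ge2}\,(\delta R^3+m_{R-1}). \tag{2}$$

Aizenman, Duminil-Copin and Sidoravicius [13] proved that $m_R\to0$, so $\omega(\delta)\to0$ as $\delta\to0$. Note that $\delta\le\omega(\delta)$, and that $\omega(C\delta)\le C\omega(\delta)$ for $C\geq1$. Throughout, $C$ denotes absolute constants that may change from line to line.

## 3 Interpolation scheme

### Standard tools

We merge the boundary spins into one free vertex $g$. Every $\Gamma$ then comes from a correlation $\langle\sigma_a\sigma_b\rangle$ in a zero-field ferromagnet, with $(a,b)=(0,g)$ for $M_s$. The $n\in\{1,2\}$ lattice sites among $a,b$ are called *marked*.

We use the Griffiths, GHS and FKG inequalities, and the Fortuin–Kasteleyn (FK) and random-current representations [14]. Write $\sigma_A=\prod_{x\in A}\sigma_x$ and, for even $A$,

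$$L(A)=\langle\sigma_a\sigma_b\sigma_A\rangle-\langle\sigma_a\sigma_b\rangle\langle\sigma_A\rangle\ge0 .$$

Replacing $a$ and $b$ by new leaves attached to them multiplies $\langle\sigma_a\sigma_b\rangle$ and every $L(A)$ by the same positive constant. In the next two lemmas we may therefore assume that $a,b$ differ from the other vertices considered.

Let $Z^A$ be the total weight of currents with source set $A$, so that $\langle\sigma_A\rangle=Z^A/Z^\emptyset$. The switching lemma gives

$$L(A)=(Z^\emptyset)^{-2}\times\big\{\text{weight of pairs of currents with sources }(A\cup\{a,b\},\emptyset)\text{ and }a\not\leftrightarrow b\big\}. \tag{3}$$

Connections refer to the sum of the two currents. If the vertex set $U$ of one cluster is specified, the weight factorises. One factor involves only bonds inside $U$. The other is the weight of a pair of currents on the graph with $U$ removed.

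### Two correlation inequalities

**Lemma 1.** *In a finite zero-field ferromagnet, multiply the weights of all bonds at a vertex $x$ by $\theta\in(0,1]$. Let $a,b,x$ be distinct. Then*

*(i) $\theta^{-1}\langle\sigma_a\sigma_x\rangle_\theta$ is nonincreasing in $\theta$;*

*(ii) $\theta^{-2}\big(\langle\sigma_a\sigma_b\rangle_\theta-\langle\sigma_a\sigma_b\rangle_{0}\big)$ is nonincreasing in $\theta$.*

*Proof.* Insert the bonds at $x$ one at a time. A bond $xv$ of weight $\theta\tau$ changes $\langle X\rangle$ by

$$\frac{\theta\tau\,\mathrm{Cov}(X,\sigma_x\sigma_v)}{1+\theta\tau\langle\sigma_x\sigma_v\rangle}, \tag{4}$$

where the averages are taken before the insertion. The denominator is nondecreasing in $\theta$.

(i) Take $X=\sigma_a\sigma_x$ and fix $\sigma_x=+1$. The bonds already inserted become nonnegative fields, and the covariance becomes $\mathrm{Cov}(\sigma_a,\sigma_v)$. This is nonnegative, and it is nonincreasing in $\theta$ by GHS. Summing (4) proves (i).

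(ii) Take $X=\sigma_a\sigma_b$. It suffices to show that $L(\{x,v\})/\theta$ is nonincreasing. In (3), either $x$ is joined to $a$ and $v$ to $b$, or the reverse. Decompose the first case according to the cluster $U$ of $b$. It contributes

$$\sum_U w(U)\,\big(Z^\emptyset_{\setminus U}/Z^\emptyset\big)^2\,\langle\sigma_a\sigma_x\rangle_{\setminus U},$$

where the subscript means that $U$ is removed. Since $x\notin U$, the factor $w(U)\ge0$ does not depend on $\theta$. The ratio of partition functions is nonincreasing in every coupling, by Griffiths' inequalities. The last factor divided by $\theta$ is nonincreasing by (i). The second case is symmetric. ∎

**Lemma 2.** *In a finite zero-field ferromagnet, if $|A|=2j\ge4$, then*

$$(j-1)\,L(A)\le\sum_{\{k,l\}\subset A}\langle\sigma_k\sigma_l\rangle\,L(A\setminus\{k,l\}).$$

*Proof.* Let $\nu$ be the measure on pairs of currents in (3). Its total mass is $L(A)$. Let $\mathcal C_a,\mathcal C_b$ be the clusters of $a$ and $b$.

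Fix $\mathcal C_a=U$ with $b,k,l\notin U$. The sources outside $U$ form the set $B=(A\setminus U)\cup\{b\}$. By switching, the outside pairs of currents with $k\leftrightarrow l$ have weight

$$Z_{\setminus U}^{B\setminus\{k,l\}}Z_{\setminus U}^{\{k,l\}}\le\langle\sigma_k\sigma_l\rangle\,Z_{\setminus U}^{B\setminus\{k,l\}}Z_{\setminus U}^{\emptyset}.$$

The product of partition functions on the right is the one that occurs in the same decomposition of $L(A\setminus\{k,l\})$. Summing over $U$ gives

$$\nu(k\leftrightarrow l,\ k\notin\mathcal C_a)\le\langle\sigma_k\sigma_l\rangle L(A\setminus\{k,l\}).$$

The same bound holds with $\mathcal C_b$. Average the two bounds and sum over $\{k,l\}$. On the left, a connected pair counts $\frac12$ if it lies in $\mathcal C_a$ or $\mathcal C_b$, and $1$ otherwise.

Each of $\mathcal C_a,\mathcal C_b$ contains an odd number $i$ of points of $A$ and contributes $\frac12\binom i2\ge\frac{i-1}2$. Every other cluster contains an even number $i$ of them and contributes $\binom i2\ge\frac i2$. The total is at least $(2j-2)/2=j-1$. ∎

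### The interpolating system

Fix $R\ge2$ and a box $\Lambda$ containing the marked sites in its interior. Let $V$ be the set of its unmarked sites. The system lives in $\Lambda$ enlarged by $R+1$ layers, with plus boundary condition.

- Each site of $V$ is independently a quenched vacancy with probability $p$. Otherwise it is *occupied* and carries an annealed spin with parameter $\lambda\in[0,1]$.
- All other sites carry Ising spins.
- The bond $xy$ has weight $t\theta_x\theta_y$, where $\theta_x=\theta\le1$ on $V$ and $\theta_x=1$ elsewhere.

We always have either $\lambda=0$ or $\theta=1$.

An annealed spin can be written as $(\sigma+\sigma')/2$ for two Ising spins with mutual coupling $-\frac12\ln\lambda$ [15]. Given the quenched vacancies, the system is therefore an Ising ferromagnet. Let $f=\langle\sigma_a\sigma_b\rangle$ and $F(p,\theta,\lambda)=\mathbb Ef$.

As $\Lambda\uparrow\mathbb Z^3$, $F$ converges to the value $F_\infty$ for the infinite plus state in which every unmarked site is treated like those of $V$. Indeed, $F\ge F_\infty$ by Griffiths' inequalities. Filling the outer layer of $\Lambda$ and freezing it to $+1$ gives an upper bound that tends to $F_\infty$.

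The special treatment of the marked sites costs only a factor:

$$\theta^nF_\infty(p,\theta,0)\le\frac{\Gamma(\theta^2t,p)}{(1-p)^n}\le F_\infty(p,\theta,0),\qquad (1-n\lambda)F_\infty(0,1,\lambda)\le\Gamma^{\rm an}(t,\lambda)\le F_\infty(0,1,\lambda). \tag{5}$$

The first pair of bounds follows from Lemma 1(i) at the marked sites and from Griffiths' inequalities. The second holds because an annealed spin is zero with probability at most $\lambda$.

For $x\in V$, define the *influence*

$$I_x=f(x\text{ occupied})-f(x\text{ vacant})\ge0 .$$

Let $\langle\cdot\rangle_x$ be the state with $x$ vacant, and let $h$ be the sum of the spins adjacent to $x$. For variables $X_x$ that do not depend on $\eta_x$, put

$$[X]=\frac{\sum_{x\in V}\mathbb E[I_xX_x]}{\sum_{x\in V}\mathbb EI_x},\qquad D=(1-p)\sum_{x\in V}\mathbb EI_x .$$

If $D=0$, all the derivatives below vanish. With $q=-\ln(1-p)$,

$$\partial_qF=-D,\qquad \theta\,\partial_\theta F=2D\,[r]\quad(\lambda=0),\qquad \partial_\lambda F=-D\Big[\frac1{W_x+\lambda}\Big]\quad(\theta=1). \tag{6}$$

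The first formula is the derivative of a product measure.

In the second, $r_x$ is defined by $\theta_x\,\partial I_x/\partial\theta_x=2r_xI_x$. Griffiths' inequalities and Lemma 1(ii) give

$$0\le r_x\le1. \tag{7}$$

In the third, $W_x=\langle\cosh Kh\rangle_x\ge1$. Summing over the spin at $x$ gives $I_x=W_xI_x^0/(W_x+\lambda)$, where $I_x^0$ is the influence of an Ising spin at $x$. Differentiating in the parameter $\lambda$ of that site gives $-I_x/(W_x+\lambda)$.

### Evaluation of the weighted averages

The weights $I_x$ depend on the entire sample. The next lemma shows that they cannot concentrate near vacancies. Call $x$ *clean* if no other site within sup-distance $R$ of it is a quenched vacancy.

**Lemma 3.** *For $p\le\frac12$ and $K\le1$, we have $[\mathbf 1_{x\text{ not clean}}]\le CpR^3$.*

*Proof.* Fix $x\ne z$ in $V$ and the quenched vacancies elsewhere. Let $f_{11},f_{01},f_{10},f_{00}$ be the values of $f$, where the indices give the occupation of $x$ and $z$.

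Let $\phi$ be the FK measure with both sites occupied, and put $X=\mathbf 1_{a\leftrightarrow b}$. Let $E_x$ be the event that all bonds joining the site $x$ to its neighbours are closed. Conditioning on $E_x$ amounts to vacating $x$. Hence

$$\mathrm{Cov}_\phi(X,\mathbf 1_{E_x^c})=\phi(E_x)(f_{11}-f_{01}),$$

and similarly for $E_z$ and $E_x\cap E_z$. Now

$$\mathbf 1_{E_x^c}+\mathbf 1_{E_z^c}=\mathbf 1_{(E_x\cap E_z)^c}+\mathbf 1_{E_x^c\cap E_z^c},$$

and the last indicator is increasing. The FKG inequality gives

$$\phi(E_x\cap E_z)\,(f_{11}-f_{00})\le(f_{11}-f_{01})+(f_{11}-f_{10}).$$

A bond of coupling $J$ is closed with conditional probability at least $e^{-2J}$, so $\phi(E_x\cap E_z)\ge e^{-24K}$. Since $f_{10}-f_{00}\le f_{11}-f_{00}$, averaging yields

$$\mathbb E[I_x\mathbf 1_{z\text{ vacant}}]\le\frac{p\,e^{24K}}{1-p}\,(\mathbb EI_x+\mathbb EI_z).$$

Sum this over pairs $x,z\in V$ at distance at most $R$. ∎

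Let $\langle\cdot\rangle_*$ be the plus state of the pure critical system with the origin removed, and set $W=\langle\cosh K_0h\rangle_*$.

**Lemma 4.** *Suppose that $|t-t_0|$, $1-\theta$, $p$ and $\lambda$ are all $O(\delta)$, with $\delta$ small, and let $R$ attain the minimum in (2). Then, uniformly in $\Lambda$, $a$ and $b$,*

$$\frac1{\mu_+}-C\omega(\delta)\le[r]\le\frac1{\mu_-}+C\omega(\delta)\quad(\lambda=0),\qquad \Big|\Big[\frac1{W_x+\lambda}\Big]-\frac1W\Big|\le C\omega(\delta)\quad(\theta=1).$$

*Proof.* Both $r_x$ and $1/(W_x+\lambda)$ lie in $[0,1]$. By Lemma 3, it suffices to prove the bounds at a clean site $x$ with $I_x>0$.

*Step 1: local averages.* Let $Y$ be an even monomial in the six spins adjacent to $x$. By Griffiths' inequalities, $\langle Y\rangle_x$ lies between its values for free and plus boundary conditions in the cube of radius $R$ about $x$, with $x$ removed. Forbidding zero spins in this cube and resetting its couplings to $K_0$ changes these two values by at most $C\delta R^3$.

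After this change, the two values differ by at most $6m_{R-1}$. To see this, condition on the FK cluster of the boundary. It contains one of the six neighbours with probability at most $6m_{R-1}$. Otherwise the neighbours lie in a free system smaller than the cube, where the average of $Y$ is at most its free value in the cube.

The value $\langle Y\rangle_*$ also lies between the two. Therefore

$$|\langle Y\rangle_x-\langle Y\rangle_*|\le C\omega(\delta). \tag{8}$$

Since $\cosh Kh$ is a finite combination of such monomials, this proves the assertion about $W_x$.

*Step 2: a formula for $r_x$.* Let $\lambda=0$. Let $t_k$ be the weight of the bond $xk$, and put $t^A=\prod_{k\in A}t_k$. Summing over $\sigma_x$ gives

$$I_x=\frac NQ,\qquad N=\sum_At^AL(A),\qquad Q=\sum_At^A\langle\sigma_A\rangle_x .$$

Here $A$ runs over even sets of neighbours of $x$, and $L$ is computed with $x$ vacant. Let $N_1,Q_1$ be the same sums with an extra factor $|A|/2$. Then

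$$r_x=\frac{N_1}N-\frac{Q_1}Q .$$

Since $L(\emptyset)=0$, we have $N_1\ge N$. Lemma 2 gives

$$N_1-N\le\sum_{A\neq\emptyset}t^AL(A)\sum_{\{k,l\}\cap A=\emptyset}t_kt_l\langle\sigma_k\sigma_l\rangle_x .$$

At most four neighbours lie outside $A$. Consequently

$$1-\frac{Q_1}Q\ \le\ r_x\ \le\ 1-\frac{Q_1}Q+\max_{|B|=4}\sum_{\{k,l\}\subset B}t_kt_l\langle\sigma_k\sigma_l\rangle_x . \tag{9}$$

By (8), we may evaluate both bounds in $\langle\cdot\rangle_*$ with all $t_k=t_0$, at a cost $C\omega(\delta)$. We do so from now on.

*Step 3: the constants.* We have $\langle\cosh Kh\rangle_*=Q\cosh^6K$, where $Q$ is evaluated with $t_k=\tanh K$. The logarithmic derivative in $K$ at $K_0$ is the sum of the correlations on the six bonds once the origin is restored. Thus

$$6u=6t_0+\frac{2(1-t_0^2)}{t_0}\,\frac{Q_1}Q,\qquad\text{that is,}\qquad \frac{Q_1}Q=\zeta .$$

Put $g_\perp=\langle\sigma_{e_1}\sigma_{e_2}\rangle_*$ and $g_\parallel=\langle\sigma_{e_1}\sigma_{-e_1}\rangle_*$. The reflection argument of [16] gives $g_\parallel\le g_\perp$, as follows. Given the spins on the plane $x_1+x_2=0$, the two sides are independent mirror images, and $-e_1$ is the image of $e_2$. So $g_\parallel$ is the mean product of the conditional means of $\sigma_{e_1}$ and $\sigma_{e_2}$. By FKG this is at most $g_\perp$.

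Four neighbours contain either one or two opposite pairs. The maximum in (9) is therefore at most

$$t_0^2(5g_\perp+g_\parallel)\le\tfrac5{12}\,t_0^2(12g_\perp+3g_\parallel)\le\tfrac5{12}(Q-1).$$

Finally, $Q-1\le Q_1=\zeta Q$ gives $Q-1\le\zeta/(1-\zeta)$. The two bounds in (9) become $1/\mu_+$ and $1/\mu_-$. ∎

## 4 Analytical results

For $0\le p_1<p_2<1$, write $\gamma=(1-p_2)/(1-p_1)$ and $q_i=-\ln(1-p_i)$. Fix $\mu>0$ and consider the path

$$\lambda=0,\qquad\theta^2=e^{-\mu(q_2-q)},\qquad q_1\le q\le q_2 .$$

It joins $(p,\theta^2)=(p_1,\gamma^\mu)$ to $(p_2,1)$. By (6), along this path

$$\frac{dF}{dq}=D\,(\mu[r]-1). \tag{10}$$

### The whole phase boundary

**Theorem 1.** *For all $t\in(0,1)$ and $0\le p_1<p_2<1$,*

$$\Gamma(t,p_2)\le\Gamma(\gamma t,p_1).$$

*Hence $(1-p)\tanh(1/T_c(p))$ is nondecreasing on the range where $T_c(p)>0$. On that range,*

$$\tanh\frac1{T_c(p)}\ge\frac{t_0}{1-p}.$$

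*Proof.* Take $\mu=1$. By (7) and (10), $F(p_2,1,0)\le F(p_1,\sqrt\gamma,0)$. Let $\Lambda\uparrow\mathbb Z^3$ and use (5). This gives $\Gamma(t,p_2)\le\gamma^{n/2}\Gamma(\gamma t,p_1)$.

If $t>t_c(p_2)$, then $M_s(\gamma t,p_1)>0$, so $\gamma t\ge t_c(p_1)$. Letting $t\downarrow t_c(p_2)$ proves the monotonicity. ∎

### The slope at weak dilution

**Theorem 2.** *There are constants $C$ and $\delta_0>0$ with the following properties. If $0\le p_1<p_2$, $\delta=|t-t_0|+p_2\le\delta_0$ and $\varepsilon=C\omega(\delta)$, then*

$$\gamma^2\,\Gamma(\gamma^{\mu_++\varepsilon}t,\,p_1)\ \le\ \Gamma(t,p_2)\ \le\ \Gamma(\gamma^{\mu_--\varepsilon}t,\,p_1). \tag{11}$$

*For all sufficiently small $p_2$ and all $0\le p_1<p_2$,*

$$\kappa_--C\omega(p_2)\ \le\ \frac{T_c(p_1)-T_c(p_2)}{p_2-p_1}\ \le\ \kappa_++C\omega(p_2). \tag{12}$$

*Proof.* For $0<\mu\le\mu_++1$, the whole path satisfies the hypotheses of Lemma 4, with constants that do not depend on $\mu$. Choose $C$ large and then $\delta_0$ small. The derivative (10) is then nonnegative for $\mu=\mu_++\varepsilon$ and nonpositive for $\mu=\mu_--\varepsilon$.

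Integrate, let $\Lambda\uparrow\mathbb Z^3$, and use (5). The lower bound has the prefactor $\gamma^n\ge\gamma^2$. The upper bound has the prefactor $\gamma^{n(1-\mu/2)}$, which is at most $1$ because $\mu_-<2$. This proves (11).

Next take $p_1=0$, $p_2=p$ and $t=t_0+C_1p$. Choose $C_1$ so that $(1-p)^{\mu_++1}t>t_0$ for small $p$. The lower bound in (11) gives $M_s(t,p)>0$. Thus $t_0\le t_c(p)\le t_0+C_1p$.

We may therefore apply (11) near both $t_c(p_1)$ and $t_c(p_2)$, with $\delta=O(p_2)$. Comparing the thresholds gives

$$\mu_--C\omega(p_2)\le\frac{\ln t_c(p_2)-\ln t_c(p_1)}{\ln(1/\gamma)}\le\mu_++C\omega(p_2).$$

Finally, $\ln(1/\gamma)=(p_2-p_1)(1+O(p_2))$ and $-dT/d\ln t=\sinh(2K)/(2K^2)$. This gives (12). ∎

The bounds (11) are uniform in $a,b$, so they can be summed over $b$. The pure susceptibility diverges exactly from $T_0$ downwards [17]. Hence (12) also holds if $T_c$ is defined by the divergence of $\sum_bG_{ab}$.

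To evaluate (1), we insert the published Monte Carlo values $K_0=0.221654626(5)$ [18] and $3u=0.990604(4)$ [19]. They give

$$\zeta=0.0770,\qquad \mu_-=1.044,\qquad\mu_+=1.083,\qquad \kappa_-=4.87,\qquad\kappa_+=5.05 .$$

The coefficient $5.536$ fitted in [1] lies well outside this interval, so it is not the initial slope of the infinite system. The simulated value $1/T_c(0.1)\approx0.2493$ [2] corresponds to a chord of slope $5.00$. At $p=0.2$, Theorem 1 gives $T_c\le3.576$, against the simulated $3.500$ [3].

Theorem 2 also bears on the proposed data collapse. Let $M_0(T)$ be the pure staggered magnetisation, and put $T=T_0-xp$ with $x$ fixed. With $M_s$ written as a function of $T$, (11) gives, as $p\to0$,

$$(1-p)^2M_0\big(T_0-(x-\kappa_+-o(1))p\big)\le M_s(T,p)\le M_0\big(T_0-(x-\kappa_-+o(1))p\big).$$

For small $p$, the staggered magnetisation thus vanishes if $x<\kappa_-$ and is positive if $x>\kappa_+$. The scaling variable is $(T-T_0)/p$.

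Suppose, as is expected, that $M_0(T)$ is of order $(T_0-T)^\beta$. Then $M_s$ is of order $p^\beta$ for $x>\kappa_+$. The exponents $-0.95$ and $+0.09$ of [1] are then replaced by $-1$ and $-\beta$.

### Quenched and annealed impurities

**Theorem 3.** *There are constants $C$ and $\delta_0>0$ with the following property. If $\lambda>0$, $\delta=|t-t_0|+\lambda\le\delta_0$ and $p_\pm=(1\pm C\omega(\delta))\lambda/W$, then*

$$e^{-C\lambda}\,\Gamma(t,p_+)\le\Gamma^{\rm an}(t,\lambda)\le e^{C\lambda}\,\Gamma(t,p_-). \tag{13}$$

*Let $\rho$ be the density of zero spins in the annealed plus state at temperature $T_c^{\rm an}(\lambda)$. For small $\lambda$,*

$$|T_c(\rho)-T_c^{\rm an}(\lambda)|\le C\rho\,\omega(\rho)=o(\rho). \tag{14}$$

*Proof.* Keep $\theta=1$ and fix $w\in[W/2,2W]$. Consider the path with annealed parameter $\lambda'=\lambda-wq$, for $0\le q\le\lambda/w$. It joins the annealed system to the quenched system with $p=1-e^{-\lambda/w}$. By (6),

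$$\frac{dF}{dq}=D\Big(w\Big[\frac1{W_x+\lambda'}\Big]-1\Big).$$

By Lemma 4, for a suitable $C'$ this derivative is nonpositive when $w=W(1-C'\omega(\delta))$ and nonnegative when $w=W(1+C'\omega(\delta))$. In both cases the final concentration is $(1+O(\omega(\delta)))\lambda/W$. Integration, monotonicity in $p$ and (5) give (13).

Apply (13) on a window $|t-t_0|\le C_2\lambda$, and choose $p_\pm$ for the largest $\delta$ in that window. By Theorem 2, $C_2$ can be taken large enough that both $t_c(p_\pm)$ lie in its interior. Then

$$T_c(p_+)\le T_c^{\rm an}(\lambda)\le T_c(p_-),\qquad p_\pm=(1+O(\omega(\lambda)))\lambda/W .$$

Summing over the spin at the origin gives $\rho=\lambda/(W_0+\lambda)$, where $W_0$ is the average of $\cosh Kh$ in the annealed state with the origin removed. Step 1 of Lemma 4 applies to that state. Hence $\rho=(1+O(\omega(\lambda)))\lambda/W$ as well, and $|p_\pm-\rho|\le C\rho\,\omega(\rho)$. The Lipschitz bound (12) now gives (14). ∎

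A recent preprint of Pei [20, Theorem 1.2] proves $m_R\le CR^{-c}$ in three dimensions, for some $c>0$. With that result, $\omega(\delta)\le C\delta^{c/(3+c)}$. The error in (12) is then a power of $p_2$, and the right side of (14) is $O(\rho^{1+c/(3+c)})$. The three theorems themselves do not depend on [20].

## 5 Concluding remarks

Near the pure Néel point, a small concentration $p$ of nonmagnetic impurities acts on the staggered magnetisation and on the spin correlations like a rise in temperature. To first order, the rise lies between $\kappa_-p$ and $\kappa_+p$. The first-order shift of $T_c$ is the same for quenched and annealed impurities, so the bounds $\kappa_\pm$ also govern the Blume–Capel critical line at its Ising end. At every concentration, dilution is at least as destructive as multiplying $\tanh K$ by $1-p$.

The formulas (1) and the three theorems are rigorous, whereas the decimal values of $\kappa_\pm$ rest on the published estimates of $K_0$ and $u$. We have not proved that the difference quotient in (12) converges. That would follow from convergence of the weighted average of $N_1/N$ in Lemma 4. The order of the transition at $p>0$ and the random-field part of [1] are not treated here.

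**Data availability statement:** No simulations were performed and no data were generated.
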